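# Dipolar Efimov states beyond the Born–Oppenheimer approximation: Universal three-body parameter and renormalized dipole length in mixed dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two repulsive dipoles of mass $M$ on a line that interact resonantly with an unconfined particle of mass $m$. Their Efimov spectrum was recently obtained in the Born–Oppenheimer approximation, from the Schrödinger equation with $1/r^3$ and attractive $1/r^2$ potentials. We treat the three-body problem without this approximation. For every mass ratio that supports trimers, we prove that the dipole length $\beta_3$ fixes the three-body parameter, bound each trimer energy from both sides, and show that a repulsive short-range core has an exponentially small effect. For large mass ratio, the exact spectrum coincides with that of the solvable $1/r^3$ and $1/r^2$ equation, provided that one uses the exact Efimov exponent $s$ and a renormalized length $\beta_{\rm eff}=\beta_3(1+b_1/s^2+b_2/s^4)$. The coefficients $b_1\simeq0.995$ and $b_2\simeq1.151$ are obtained in closed form. The relative error is $O((m/M)^3)$, uniformly from the ground state to the three-body threshold. By contrast, the ratio of the exact to the Born–Oppenheimer energies diverges along the Efimov series.

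## I. Introduction

Three particles with resonant interactions can form an infinite geometric series of bound states [1,2]. The ratio of successive energies depends only on the masses, statistics and geometry. The overall scale, called the three-body parameter, is in general set by short-range physics. It becomes universal when a repulsive barrier keeps the particles apart, as found numerically for atoms with van der Waals forces [3], for dipolar bosons [4], and for microwave-shielded molecules [5].

Analytical results for such potentials have come from the Born–Oppenheimer (BO) approximation for two heavy particles and a light one [6], combined with quantum defect theory [7,8]. Ohishi, Oi, and Endo [9] applied this approach to two heavy dipoles on a line and a light particle in three dimensions. They solved the resulting equation with $1/r^3$ and $1/r^2$ potentials and, for repulsive dipoles, expressed the three-body parameter through the dipole length. Their numerical tests were carried out within the BO approximation.

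It is not evident how well such a formula describes the three-body system. Nishida and Tan [10–12] found the exact Efimov exponent of this geometry without dipole interactions. It differs from the BO exponent, so the error accumulates from level to level. The exponent alone does not fix the three-body parameter, which is determined where the dipole interaction spoils hyperspherical separability. Rigorous results exist for three bosons with a hyperradial hard core, where separability is preserved [13], and for zero-range Efimov models in which the BO approximation is assumed [14]. The approximation itself has been justified for a purely one-dimensional contact model without an Efimov effect [15]. We know of no error estimate for the dipolar problem.

Here, we analyze the full three-body problem for repulsive dipoles at unitarity. We prove the universality of its three-body parameter at all mass ratios with an Efimov effect. Our main result, Eq. (13), gives all trimer energies through two orders in $m/M$ beyond the BO approximation, with an error that is uniform in the level index. It yields the closed formula (16) for the three-body parameter.

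Section II introduces the model and presents the results. Section III compares them with the BO predictions, and Sec. IV concludes. The longer proofs are given in the Appendices. We set $\hbar=1$, take wave functions to be real, and write $C$ for constants whose value may change from line to line.

## II. Three-body problem with dipole interaction in mixed dimensions and its reduction to $1/r^3$ and $1/r^2$ potentials

Our reference problem is

$$
\left[-\frac{d^2}{dr^2}-\frac{s^2+\frac14}{r^2}+\frac{\beta}{r^3}\right]\psi=-\kappa^2\psi,\qquad r>0, \tag{1}
$$

where $s>0$ is the quantity called $|s|$ in Ref. [9]. We write its levels as $\kappa=\mathcal K_n(s)/\beta$, with $n=0$ for the ground state. They are determined by the Bessel-series solution of Refs. [7,9], whose low-energy limit is

$$
\lim_{n\to\infty}e^{n\pi/s}\mathcal K_n(s)=\mathcal K_*(s)=2\exp\left[\frac{\arg\Gamma(1+is)+\arg\Gamma(1+2is)-\pi}{s}\right]. \tag{2}
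$$

The arguments are continuous in $s$ and vanish at $s=0$. The labeling of the levels is checked in Appendix C.

Consider two heavy particles at positions $X_1,X_2$ on a line, interacting through $|C_3|/|X_1-X_2|^3$, and a light particle at $(X_3,\mathbf X_\perp)$. The dipole length is $\beta_3=M|C_3|$, and we write trimer energies as $E_n=-\kappa_n^2/M$. The BO result of Ref. [9] is Eq. (1) with $\beta=\beta_3$ and $s=s_{\rm BO}$, where

$$
s_{\rm BO}^2=\frac{\Omega^2M}{2m}-\frac14,\qquad \Omega=e^{-\Omega}=0.567143\ldots \tag{3}
$$

To formulate the exact problem, we remove the axial center of mass and define $r=X_1-X_2$ and

$$
\mathbf y=\left(\sqrt{\frac{4m}{2M+m}}\Big[X_3-\frac{X_1+X_2}{2}\Big],\ \sqrt{\frac{2m}{M}}\,\mathbf X_\perp\right).
$$

The Hamiltonian is then given by

$$
MH=-\partial_r^2-\nabla_{\mathbf y}^2+\frac{\beta_3}{|r|^3}. \tag{4}
$$

The heavy–light contacts occur on the two lines $\mathbf y=(\pm r\tan(\gamma/2),0,0)$, where

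$$
\cos\gamma=\frac{M}{M+m}. \tag{5}
$$

At the mixed-dimensional unitary limit [10], the wave function $\Psi$ diverges as the inverse distance to either line, with no constant term.

A finite dipolar energy forces $\Psi=0$ at $r=0$. Bosonic and fermionic dipoles therefore have the same spectrum, as for hard-core particles [12,16], and we restrict ourselves to $r>0$. Introduce hyperspherical variables by

$$
R=\sqrt{r^2+y^2}=e^t,\qquad r=R\cos\alpha,\qquad \Psi=u/R,
$$

and abbreviate $z=\beta_3/R$ and $V=\kappa^2R^2$. The quadratic form of $MH+\kappa^2$ is

$$
Q_\kappa=\int dt\,\Big\{\|\dot u\|^2+\langle u,(\Lambda+z\sec^3\alpha+V)u\rangle\Big\}. \tag{6}
$$

A dot denotes $\partial_t$, and norms and brackets refer to the hemisphere $\alpha<\pi/2$ of $S^3$. The operator $\Lambda=1-\Delta_{S^3}$ has a Dirichlet condition on the equator. It also carries the contact conditions $u=A_\pm/\chi_\pm+o(1)$, where $\chi_\pm$ are the angular distances to the two contact points.

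We define $H$ by the closed form (6), on the functions for which each term is finite. No three-body boundary condition has to be chosen, because none is possible at $R=0$ (Appendix B).

The operator $\Lambda$ has at most one negative eigenvalue $-s^2$ (Appendix A). This eigenvalue and its normalized eigenfunction $\Phi$ are given by

$$
s\cosh\frac{\pi s}{2}\,\sin\gamma=\sinh\left[s\left(\frac\pi2-\gamma\right)\right], \tag{7}
$$

$$
\Phi\propto\sum_\pm\frac{\sinh[s(\pi/2-\chi_\pm)]}{\sin\chi_\pm}. \tag{8}
$$

Equation (7) is the fermionic exponent equation of Nishida and Tan [10]. It has a root $s>0$ exactly when $\sin\gamma<\pi/2-\gamma$, that is, when $M/m>2.0638\ldots$. From now on, $s$ denotes this root.

### A. Arbitrary mass ratio

For $M/m\le2.0638\ldots$ we have $\Lambda\ge0$, so there is no trimer for either statistics. We assume below that the mass ratio exceeds this value.

By the min–max principle, the number of levels with $\kappa_n>\kappa$ is the largest dimension of a subspace on which $Q_\kappa$ is negative. For Eq. (1), with $\beta=\beta_3$ and $\psi=e^{t/2}h$, the corresponding form is

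$$
q_{\kappa,s}[h]=\int dt\,\big\{\dot h^2+(z-s^2+V)h^2\big\}. \tag{9}
$$

Since $\sec^3\alpha\ge1$ and $\Lambda$ is nonnegative on the complement of $\Phi$, we have $Q_\kappa[u]\ge q_{\kappa,s}[\langle\Phi,u\rangle]$.

For a bound in the other direction, take $u=\Phi\,h(\ln r)$. By Eq. (A1), the integrand of Eq. (6) can be written as

$$
\Phi^2\left\{\sec^2\alpha\left[h'^2+\left(\frac{\beta_3}{r}+\kappa^2r^2\right)h^2\right]-s^2h^2\right\}.
$$

Changing variables from $t$ to $\ln r$ gives $Q_\kappa[u]=(s/s_-)^2q_{\kappa,s_-}[h]$, where $s_-=s/\|\Phi\sec\alpha\|$. This number is positive because $\Phi$ vanishes linearly at the equator. Hence there are infinitely many trimers, and every one of them satisfies

$$
\mathcal K_n(s_-)\le\beta_3\kappa_n\le\mathcal K_n(s). \tag{10}
$$

The two-body dipole repulsion alone thus prevents the Thomas collapse.

In Appendix C we prove that the three-body parameter exists:

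$$
\kappa_*=\lim_{n\to\infty}e^{n\pi/s}\kappa_n,\qquad 0<\beta_3\kappa_*\le\mathcal K_*(s). \tag{11}
$$

By scaling, $\beta_3\kappa_*$ depends only on $M/m$. The formula of Ref. [9], evaluated at the exact exponent, is therefore an upper bound on the true three-body parameter.

The insensitivity to short-range physics can also be quantified. Replace the dipole potential in the region $r<R_{\min}$, or in the region $R<R_{\min}$, by any local potential that is at least $(s^2+1)/(MR^2)$, and keep the node at $r=0$. This class includes three-body forces and the hard wall used in Ref. [9]. Appendix B shows that the modified levels $\tilde\kappa_n$ obey

$$
1-\epsilon\le\frac{\tilde\kappa_n}{\kappa_n}\le\frac1{1-\epsilon},\qquad
\epsilon=\exp\left(4+2\pi s-4\sqrt{\frac{\beta_3}{R_{\min}}}\right), \tag{12}
$$

for all $n$, whenever $\epsilon<1$.

### B. Large mass ratio

Our main result is the following. There are constants $C$ and $s_1$ such that, for all mass ratios with $s\ge s_1$ and **all** $n\ge0$,

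$$
\boxed{\;E_n=-\frac{\mathcal K_n(s)^2}{M\beta_{\rm eff}^2}\,(1+\delta_n),\qquad|\delta_n|\le\frac{C}{s^6}=O\!\left(\frac{m^3}{M^3}\right).\;} \tag{13}
$$

The renormalized dipole length is

$$
\beta_{\rm eff}=\beta_3\left(1+\frac{b_1}{s^2}+\frac{b_2}{s^4}\right),\qquad
b_1=\frac32m_2,\qquad b_2=\frac38\left(4m_2^2-m_2+m_4\right), \tag{14}
$$

where

$$
\begin{aligned}
m_2&=\frac12+\frac{\Omega^2(9+\Omega)}{12(1+\Omega)}\simeq0.6636,\\
m_4&=\frac32+\frac{\Omega^2(460+140\Omega+35\Omega^2+3\Omega^3)}{240(1+\Omega)}\simeq1.9714 .
\end{aligned}\tag{15}
$$

Because the error is uniform, we may let $n\to\infty$ in Eq. (13). This gives the three-body parameter

$$
\kappa_*=\frac{2}{\beta_{\rm eff}}\exp\left[\frac{\arg\Gamma(1+is)+\arg\Gamma(1+2is)-\pi}{s}\right]\left[1+O\!\left(\frac{m^3}{M^3}\right)\right]. \tag{16}
$$

We describe the mechanism here and give the proof in Appendix D. Write the lowest eigenvalue of $\Lambda+z\sec^3\alpha$ as $-s^2+z+D(z)$. The correction $D$ is positive because the dipoles are closer to each other than the hyperradius indicates. For $0<z\le8s^2$ we find

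$$
D(z)=\left(\frac{b_1}{s^2}+\frac{b_2}{s^4}\right)z+\frac{3\Pi}{4s^6}\left(2s^2z-3z^2\right)+O\!\left(s^{-5}\sqrt z\right), \tag{17}
$$

where the constant $\Pi$ is a polarizability of the light-particle orbital.

The first term renormalizes the dipole length. The second contains a $1/R^4$ potential, which is absent from Eq. (1). Its coefficients, however, are those of a translation. With $\mathcal V(R)=-(s^2+\frac14)/R^2+\beta_{\rm eff}/R^3$ and $d=3\Pi\beta_3/(4s^6)$, Taylor's formula gives

$$
R^2\left[\mathcal V(R+d)-\mathcal V(R)\right]=\frac{3\Pi}{4s^6}\left(2s^2z-3z^2\right)+O(s^{-6}z). \tag{18}
$$

A translation does not change the spectrum. Thus $\Pi$ drops out, and a single length $\beta_{\rm eff}$ describes deep and shallow trimers alike.

## III. Comparison with Born–Oppenheimer results

For $1/(2\Omega^2)\simeq1.55<M/m\le2.0638\ldots$, Eq. (3) predicts infinitely many trimers, whereas the three-body system has none.

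At large mass ratio, Eqs. (5) and (D3) give

$$
s^2-s_{\rm BO}^2=\tfrac38\Omega^2+\tfrac12m_2+O(m/M), \tag{19}
$$

and the constant on the right is approximately $0.452$. By Eqs. (2) and (11), $E_n/E_n^{\rm BO}$ then grows in proportion to $\exp[2\pi n(1/s_{\rm BO}-1/s)]$.

One might try to repair the BO formula by inserting the known exact exponent. Stirling's formula gives $\mathcal K_*(s)=8s^3\exp[-3-\pi/(2s)-1/(8s^2)+O(s^{-4})]$, so this replacement raises $\kappa_*$ by a fraction $0.679/s^2$ at leading order. Equation (16) shows that the true correction has the opposite sign:

$$
\frac{\kappa_*}{\kappa_*^{\rm BO}}=1-\frac{12m_2-9\Omega^2}{16s^2}+O(s^{-3})\simeq1-1.97\,\frac mM . \tag{20}
$$

The renormalization of the dipole length is therefore needed already at first order.

Table I lists values of the closed formulas for the two mixtures considered in Ref. [9].

**Table I.** Values of Eqs. (2), (3), (7), (14) and (16).

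| | $^{167}$Er–$^6$Li | $^{23}$Na$^{40}$K–$^6$Li |
|---|---|---|
| $M/m$ | 27.752 | 10.466 |
| $s_{\rm BO}$ | 2.05 | 1.20 |
| $s$ | 2.15 | 1.32 |
| BO energy ratio $e^{2\pi/s_{\rm BO}}$ | 21.35 | 190 |
| Exact limiting energy ratio $e^{2\pi/s}$ | 18.5 | 118 |
| BO value of $\beta_3\kappa_*$ | 1.56 | 0.168 |
| Upper bound (11) on $\beta_3\kappa_*$ | 1.87 | 0.257 |
| $\beta_{\rm eff}/\beta_3$ | 1.27 | 1.96 |
| $\beta_3\kappa_*$ from Eq. (16) | 1.47 | 0.13 |

The limiting energy ratio and the upper bound hold at these mass ratios without approximation. The last row is an asymptotic estimate, since we have not evaluated the constants $C$ and $s_1$ in Eq. (13). The two corrections in Eq. (14) are $0.21$ and $0.05$ for Er–Li. For NaK–Li they are $0.57$ and $0.38$, so that estimate is only indicative.

## IV. Conclusion

We have shown that the universal three-body parameter predicted in Ref. [9] is a property of the full three-body Hamiltonian, at every mass ratio that supports trimers. The solvable equation with $1/r^3$ and $1/r^2$ potentials bounds each level from both sides. With the exact exponent and a renormalized dipole length, it reproduces the whole spectrum up to a relative error $O((m/M)^3)$.

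These results concern repulsive dipoles at unitarity in the one-dimensional limit. We have not treated finite transverse confinement or attractive dipoles. In the attractive case the heavy pair has bound states of its own, so a treatment beyond the BO approximation must include trimer decay.

## Appendix A: Hyperangular problem

### 1. Contact interaction

The form domain of a point interaction consists of $H^1$ functions plus multiples of the singularities $1/\chi_\pm$ [17]. It is preserved by multiplication with a Lipschitz function $\eta$, and

$$
\langle\eta\phi,\Lambda\eta\phi\rangle=\langle\eta^2\phi,\Lambda\phi\rangle+\int|\nabla\eta|^2\phi^2 . \tag{A1}
$$

This follows from integration by parts when $\eta$ is constant near the contact points. The general case follows by approximation, since $1/\chi_\pm$ is square integrable. Including the $t$ derivative, we obtain for bounded Lipschitz $\eta$ in four dimensions

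$$
Q_\kappa[\eta\Psi]=Q_\kappa(\eta^2\Psi,\Psi)+\int|\nabla\eta|^2\Psi^2 . \tag{A2}
$$

The Green function of $1-\Delta_{S^3}+k^2$ on the full sphere is $\sinh[k(\pi-\chi)]/(4\pi\sinh\pi k\,\sin\chi)$. The mirror image of either contact point in the equator is the antipode of the other. We subtract these images and classify the solutions by the reflection $y_1\to-y_1$, which exchanges the contact points.

The odd solution is proportional to $\sum_\pm\pm\cosh[k(\pi/2-\chi_\pm)]/\sin\chi_\pm$. Its contact condition is

$$
k\sinh\frac{\pi k}2+\frac{\cosh[k(\pi/2-\gamma)]}{\sin\gamma}=0,
$$

which has no real root. Thus $\Lambda>0$ in the odd sector, and that sector contains no trimer. We work in the even sector from now on.

The even solution is Eq. (8), with $k=s$. Its contact condition, Eq. (7), can be written as

$$
\sin\gamma=\int_0^{\pi/2-\gamma}\frac{\cosh sx}{\cosh(\pi s/2)}\,dx .
$$

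The right-hand side decreases strictly from $\pi/2-\gamma$ to zero as $s$ increases. This gives the threshold stated in Sec. II and the uniqueness of the root.

Without contacts, the lowest eigenvalue of $1-\Delta_{S^3}$ on the hemisphere is $4$, with eigenfunction $\cos\alpha$. In the even sector the contacts change the resolvent by a rank-one operator. Therefore

$$
\Lambda\ge4\quad\text{on the orthogonal complement of }\Phi. \tag{A3}
$$

The inequality $\Lambda\ge-s^2$ also gives

$$
Q_\kappa[\Psi]\ge\int\left(\frac{\beta_3}{r^3}-\frac{s^2}{R^2}+\kappa^2\right)\Psi^2 . \tag{A4}
$$

Below the critical mass ratio, Eq. (A4) holds with $s=0$.

### 2. Lowest adiabatic channel

We use the adiabatic hyperspherical basis [18]. Set

$$
w=\sec^3\alpha-1\ge0,\qquad \mathcal A(z)=\Lambda+s^2+zw,\qquad G=s^2+4 .
$$

The lowest eigenvalue $D(z)$ of $\mathcal A(z)$ is nonnegative, increasing and concave. By Eq. (A3), all other eigenvalues are at least $G$.

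Suppose that $D(z)\le G/2$. The form domain of $\mathcal A(z)$ is the same for all $z>0$, so $D$ and its normalized eigenfunction $\Phi_z$ are analytic in $z$ [19]. We claim that the nonadiabatic coupling $a=\|\partial_t\Phi_z\|$ satisfies

$$
a^2\le\frac5G\,\big[2D(z)-D(2z)\big]. \tag{A5}
$$

With primes denoting $\partial_z$, second- and third-order perturbation theory give

$$
D''=-2\langle\Phi_z',(\mathcal A-D)\Phi_z'\rangle,\qquad D'''=6\langle\Phi_z',(w-D')\Phi_z'\rangle .
$$

The first identity implies $\|\Phi_z'\|^2\le|D''|/G$. The second, together with $w\ge0$ and $zD'\le D\le G/2$, then implies $|D''|'\le3|D''|/z$. Hence $|D''(x)|\ge(x/z)^3|D''(z)|$ for $x\le z$. Using concavity,

$$
2D(z)-D(2z)\ge D-zD'\ge\int_0^zx|D''(x)|\,dx\ge\frac{z^2|D''(z)|}5\ge\frac{Ga^2}5,
$$

which proves Eq. (A5).

The expectation value of $w$ in $\Phi$ diverges logarithmically, so the equator needs a separate estimate. Let $w_1=w$ for $\alpha<\pi/3$ and $w_1=0$ otherwise, so that $0\le w_1\le7$. Let $D_1(z)$ and $\phi$ be the lowest eigenvalue and normalized eigenfunction of $\Lambda+s^2+zw_1$. Put $\mathcal N=\int_{\alpha>\pi/4}\phi^2$.

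If $D_1\le s^2+1$, then $|\phi|$ is subharmonic for $\alpha>\pi/4$. The mean-value inequality bounds it by $C\sqrt{\mathcal N}$ on $\alpha=\pi/3$. Since $\cot\alpha$ is harmonic, the maximum principle gives $|\phi|\le C\sqrt{\mathcal N}\cos\alpha$ for $\alpha\ge\pi/3$, with $C$ independent of $s$ and $z$.

Now use $\phi\min(1,\delta^{-1}\cos\alpha)$, with $\delta=\min(z,\frac12)$, as a trial function for $\mathcal A(z)$. By Eq. (A1), the cutoff costs at most $C\mathcal N\delta$ in kinetic energy. It lowers the squared norm by at most $C\mathcal N\delta^3$. The potential $z(w-w_1)$ contributes at most $C\mathcal Nz\ln(1/\delta)$. Whenever $\mathcal N$ or $z$ is sufficiently small, it follows that

$$
0\le D-D_1\le C\mathcal Nz\ln(1/\delta). \tag{A6}
$$

In particular, $D$ and $a^2$ are $O(z\ln(1/z))$ as $z\to0$ at fixed $s$.

## Appendix B: Short-range behavior

### 1. Absence of a three-body boundary condition

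Let $\Psi$ be a square-integrable solution of $(MH+\kappa^2)\Psi=0$ for $R>0$. We assume finite energy on each shell $0<R_1<R<R_2$, but impose nothing at $R=0$.

Apply Eqs. (A2) and (A4) with $\eta=\min\{(R^\nu-\delta)_+,1\}$ and let $\delta\to0$. A further cutoff at large $R$ can be removed because $\Psi\in L^2$. We find that $R^{2\nu-3}\Psi^2$ is integrable near the origin if $R^{2\nu-2}\Psi^2$ is. Taking $\nu=1$ and then $\nu=\frac12$ shows that $\int R^{-2}\Psi^2<\infty$.

For $\eta=\min\{(R/\delta-1)_+,1\}$, Eq. (A2) now gives

$$
Q_\kappa[\eta\Psi]\le4\int_{R<2\delta}R^{-2}\Psi^2\to0 .
$$

By Eq. (A4), the left-hand side is at least $[\kappa^2-4s^6/(27\beta_3^2)]\int\eta^2\Psi^2$. Thus $\Psi=0$ for large $\kappa$. The deficiency indices associated with $R=0$ therefore vanish.

### 2. Dependence on a repulsive core

We prove Eq. (12) with exponential weights, in the manner of Agmon [20]. Let $\rho$ stand for $r$ or $R$, according to the shape of the core, and let $\tilde Q$ be the modified form at a fixed $\kappa>0$. Define

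$$
\sigma=2\sqrt{\beta_3/\rho},\qquad\sigma_0=2\sqrt{\beta_3/R_{\min}},\qquad p=\sqrt{1-4s^2/\sigma^2},
$$

and $d\mu=\beta_3\rho^{-3}\Psi^2\,dr\,d^3y$. Note that $|\nabla\sigma|^2=\beta_3/\rho^3$.

Let $\mathcal F$ be the subspace of the form domain supported in $\sigma\ge2s$. As in Eq. (A4), every $\Psi\in\mathcal F$ satisfies

$$
\tilde Q[\Psi]\ge\kappa^2\int\Psi^2+\int_{2s<\sigma<\sigma_0}p^2\,d\mu .
$$

Thus $\tilde Q$ is coercive on $\mathcal F$. Subtracting from a function its $\tilde Q$-orthogonal projection onto $\mathcal F$ is a linear operation that does not increase $\tilde Q$. In counting negative directions, we may therefore assume that $\Psi$ is $\tilde Q$-orthogonal to $\mathcal F$.

Let $\eta(\sigma)$ vanish for $\sigma\le2s$ and be constant for $\sigma\ge\sigma_0$. Equation (A2) gives

$$
\int_{2s<\sigma<\sigma_0}p^2\eta^2\,d\mu\le\tilde Q[\eta\Psi]=\int\eta'^2\,d\mu . \tag{B1}
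$$

Define $\sigma_1$ by $\int_{\sigma_1}^{\sigma_0}p\,d\sigma=1$. We have $\int_{2s}^{\sigma_0}p\,d\sigma\ge\sigma_0-\pi s$, and this exceeds $2$ when $\epsilon<1$. Hence $\sigma_1>2s+1$ and

$$
S=\int_{2s+1}^{\sigma_1}p\,d\sigma\ge\sigma_0-\pi s-2,\qquad e^{-2S}\le\epsilon .
$$

Choose $\eta=\sigma-2s$ on $[2s,2s+1]$, then $\eta'=p\eta$ up to $\sigma_1$, and $\eta=e^S$ beyond. The middle interval cancels in Eq. (B1), which leaves

$$
\int_{\sigma_1<\sigma<\sigma_0}p^2\,d\mu\le\epsilon\int_{2s<\sigma<2s+1}d\mu . \tag{B2}
$$

Next let $\vartheta=1$ for $\sigma\le\sigma_1$, $\vartheta'=-p$ on $[\sigma_1,\sigma_0]$, and $\vartheta=0$ in the core. Since $(1-\vartheta)\Psi\in\mathcal F$, orthogonality and Eqs. (A2) and (B2) yield

$$
\tilde Q[\vartheta\Psi]=\tilde Q[\Psi]+\int\vartheta'^2\,d\mu\le\tilde Q[\Psi]+\epsilon\int\frac{\beta_3}{r^3}(\vartheta\Psi)^2 .
$$

Multiplication by $\vartheta$ thus maps negative directions of $\tilde Q$ to negative directions of the hard-wall problem with dipole length $(1-\epsilon)\beta_3$. Denoting hard-wall levels by $\kappa_n^{\rm w}$, we obtain

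$$
\kappa_n^{\rm w}(\beta_3)\le\tilde\kappa_n(\beta_3)\le\kappa_n^{\rm w}\big((1-\epsilon)\beta_3\big)\le\frac{\kappa_n(\beta_3)}{1-\epsilon}.
$$

The unmodified dipole potential is itself an admissible core, because $\sigma_0^2/4>s^2+1$. Apply the middle inequality to it with dipole length $\beta_3/(1-\epsilon)$, for which Eq. (B2) holds with the same $\epsilon$. This gives $(1-\epsilon)\kappa_n(\beta_3)\le\kappa_n^{\rm w}(\beta_3)$ and completes the proof of Eq. (12). The same proof applies to Eq. (1).

## Appendix C: Low-energy limit

### 1. Reference equation

As $\kappa\to0$, the solutions of Eq. (1) that decay at the origin and at infinity reduce to $\sqrt r\,K_{2is}(2\sqrt{\beta/r})$ and $\sqrt r\,K_{is}(\kappa r)$. Both forms hold for $\beta\ll r\ll1/\kappa$.

The $j$th largest zero of $K_{i\nu}$ obeys $\nu\ln(x_j/2)=\arg\Gamma(1+i\nu)-j\pi+o(1)$ [21]. For the state with $n$ nodes, a node in the overlap region has indices $j$ and $j'$ in the two functions, with $j+j'=n+1$. Adding the two relations gives Eq. (2).

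### 2. Three-body problem

We fix $s$ and set $\beta_3=1$. Let $\Psi$ be a trimer normalized by $\kappa^2\int\Psi^2=\int V\|u\|^2dt=1$. All constants below are independent of the level.

*Bound on the dipolar coupling.* The function $\Psi_\lambda=\Psi(\cdot/\lambda)$ solves the problem with parameters $(\lambda\beta_3,\kappa/\lambda)$. Pairing the two equations gives

$$
(\lambda-1)\int r^{-3}\Psi\Psi_\lambda=(1-\lambda^{-2})\kappa^2\int\Psi\Psi_\lambda .
$$

The limit $\lambda\to1$ is the virial relation $\int r^{-3}\Psi^2=2$.

Equations (A2) and (A4), with $\eta=\min(r^{-1/2},N)$ and $N\to\infty$, give $\int r^{-4}\Psi^2\le2(s^2+\frac14)$. By the Schwarz inequality,

$$
\int r^{-7/2}\Psi^2=\int z^{3/2}\|u\sec^{7/4}\alpha\|^2\,dt\le C .
$$

Write $u=h\Phi+v$ with $v\perp\Phi$. Projecting the Schrödinger equation onto $\Phi\min(1,\delta^{-1}\cos\alpha)$ and letting $\delta\to0$ gives

$$
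\ddot h=(V-s^2)h+F,\qquad F=z\langle\Phi,u\sec^3\alpha\rangle,\qquad\int e^{t/2}F^2\,dt\le C . \tag{C1}
$$

The last bound follows from the preceding one, since $\|\Phi\sec^{5/4}\alpha\|<\infty$.

*The Efimov component.* Define $L$ by $\kappa e^L=2(s+1)$, so that $V-s^2\ge V/2$ for $t\ge L$. Choose $A$ such that $g=h-AK_{is}(\kappa e^t)$ vanishes at $t=L$.

The function $g$ obeys the differential equation in Eq. (C1). Multiplying by $g$ and integrating gives $\int_L^\infty(\dot g^2+Vg^2)\,dt\le Ce^{-L/2}$. Hence $\sup_{t\ge L}|g|\le Ce^{-L/4}$, and the equation on $[L,L+1]$ gives the same bound for $|\dot g(L)|$. Since $\int_{-\infty}^LV\,dt$ is a constant, Gronwall's inequality for the perturbed oscillator yields

$$
|g|+|\dot g|\le Ce^{-t/4}\qquad(t\le L). \tag{C2}
$$

It follows that $\int Vg^2dt\le Ce^{-L/2}$. The normalization then gives $|A|\le C$, and hence $|h|\le C(1+e^{-t/4})$.

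*The remaining components.* Subtract the equation for $h^2$ from that for $\|u\|^2$ and use Eq. (A3). In the sense of distributions,

$$
\tfrac12\partial_t^2\|v\|^2\ge\|\dot v\|^2+(4+V)\|v\|^2-hF .
$$

Integration against $e^{-|t-t_0|}$ gives

$$
\int e^{-|t-t_0|}\left[\|\dot v\|^2+(3+V)\|v\|^2\right]dt\le C\left(e^{-t_0/4}+e^{-t_0/2}\right). \tag{C3}
$$

We sum over unit intervals, using $V\propto e^{2(t-L)}$ for $t<L$, and obtain $\int V\|v\|^2dt\le Ce^{-L/4}$. Therefore, as $\kappa\to0$,

$$
\kappa\Psi=A\,\frac{\kappa K_{is}(\kappa R)}R\,\Phi+o(1)\quad\text{in }L^2, \tag{C4}
$$

and $|A|$ tends to a positive constant.

*Quantization.* Take two trimers $u_1,u_2$ with wave numbers $k_1\ge k_2$. Their Wronskian $\mathcal W=\langle u_1,\dot u_2\rangle-\langle\dot u_1,u_2\rangle$ vanishes at $t=-\infty$ and satisfies

$$
\dot{\mathcal W}=(k_2^2-k_1^2)e^{2t}\langle u_1,u_2\rangle .
$$

The bounds above give $|\mathcal W|\le Ck_1^2e^{2t}$ for $t\ge0$.

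Average $\mathcal W$ over a unit interval at $e^t=k_1^{-1/2}$, where it is $O(k_1)$. By Eqs. (C2) and (C3) and the small-argument form of $K_{is}$, this average equals a nonzero constant times $A_1A_2\sin[s\ln(k_1/k_2)]$, up to $o(1)$. Thus $s\ln\kappa_n$ is a Cauchy sequence modulo $\pi$:

$$
s\ln\kappa_n=\text{const}-\pi J_n+o(1),\qquad J_n\in\mathbb Z .
$$

By Eq. (C4), two shallow states with the same $J_n$ could not be orthogonal. Hence $J_n$ is eventually strictly increasing.

It remains to show that no value is skipped. Trial functions $h(t)\Phi_z$ supported in $T<t<L$, with $T$ fixed and large, give the operator $-\partial_t^2-s^2+U$, where $U=z+D+a^2+V$. By Appendix A, $\int_T^LU\,dt\le C$. The Prüfer phase of its zero-energy solution obeys $\dot\theta=s-(U/s)\sin^2\theta$, so the operator has at least $sL/\pi-C$ negative directions.

This gives $J_n\le n+C$. The integer $J_n-n$ is eventually nondecreasing and is bounded above, so it is eventually constant. Together with Eq. (10), this proves Eq. (11).

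## Appendix D: Large-mass-ratio expansion

All constants in this Appendix are independent of $s$, $n$, and $z\in(0,8s^2]$.

### 1. Adiabatic potential

Set $k=\Omega/[4\tan(\gamma/4)]$ and $\varepsilon=k^{-2}$. We use stereographic coordinates $\mathbf x=2k\tan(\alpha/2)\,\mathbf y/|\mathbf y|$. The metric of the sphere becomes $\varepsilon f^2d\mathbf x^2$, with $f=(1+\varepsilon x^2/4)^{-1}$. The contact points $\mathbf x_\pm$ lie symmetrically about the origin, a distance $\Omega$ apart.

Write $\phi=f^{-1/2}\psi$. Conformal covariance of the Laplacian gives

$$
\left(\tfrac34-\Delta_{S^3}\right)\phi=-k^2f^{-5/2}\nabla^2_{\mathbf x}\psi .
$$

The chord length is $2\sin(\chi_\pm/2)=\sqrt{\varepsilon f(\mathbf x)f(\mathbf x_\pm)}\,|\mathbf x-\mathbf x_\pm|$, so the unitary contact conditions are preserved exactly. The operator $\varepsilon(\Lambda-\frac14+zw_1)$ therefore acts on $\psi$ as

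$$
\mathcal T=f^{-2}h_0+\varepsilon zw_1,\qquad w_1=\tfrac32\varepsilon x^2+\tfrac98\varepsilon^2x^4+O(\varepsilon^3x^6), \tag{D1}
$$

on the ball $x<2k$ with weight $f^2$. Here $h_0$ is $-\nabla_{\mathbf x}^2$ with the two flat contact conditions.

In all of $\mathbb R^3$, $h_0$ has the isolated eigenvalue $-1$, with normalized eigenfunction

$$
\psi_0\propto\sum_\pm\frac{e^{-|\mathbf x-\mathbf x_\pm|}}{|\mathbf x-\mathbf x_\pm|}.
$$

Define $m_j=\int x^j\psi_0^2$. Let $\psi_1\perp\psi_0$ solve $(h_0+1)\psi_1=-(x^2-m_2)\psi_0$, and put $\Pi=-\int x^2\psi_0\psi_1$. The function $\psi_1$ is the Yukawa convolution of its source plus a multiple of $\psi_0$, so it decays exponentially. None of these objects depends on the masses.

For $\psi=\psi_0+\varepsilon\nu\psi_1$ with $\nu=(3\varepsilon z-1)/2$, direct substitution gives

$$
\left\|(\mathcal T+1-\varepsilon\nu m_2)\psi\right\|=O(\varepsilon^2) \tag{D2}
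$$

as long as $\varepsilon z$ is bounded. A smooth cutoff between $x=k$ and $x=2k$, which enforces the Dirichlet condition, adds only an exponentially small error.

By Eq. (A3), all eigenvalues of $\mathcal T$ except the lowest are positive. The spectral theorem then shows that the lowest eigenvalue is $-1+\varepsilon\nu m_2+O(\varepsilon^2)$. Its normalized eigenfunction differs from the normalized $\psi$ by $O(\varepsilon^2)$. At $z=0$, this gives

$$
s^2=k^2-\frac14+\frac{m_2}2+O(\varepsilon),\qquad
\varepsilon=\frac1{s^2}+\frac{2m_2-1}{4s^4}+O(s^{-6}). \tag{D3}
$$

We now use the Hellmann–Feynman theorem, $D_1'=\langle\phi,w_1\phi\rangle$. Since $\|w_1\psi\|=O(\varepsilon)$ and $w_1\le7$, replacing the eigenfunction by $\psi$ causes an error $O(\varepsilon^3)$. Using $f^2=1-\varepsilon x^2/2+O(\varepsilon^2x^4)$, we find

$$
\begin{aligned}
D_1'(z)&=\frac{\int f^2w_1\psi^2}{\int f^2\psi^2}+O(\varepsilon^3)\\
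&=\frac32m_2\varepsilon+\left(\frac38m_4+\frac34m_2^2-3\nu\Pi\right)\varepsilon^2+O(\varepsilon^3).
\end{aligned}\tag{D4}
$$

Inserting Eq. (D3) and integrating from $D_1(0)=0$ gives Eq. (17) for $D_1$, with the coefficients (14) and a remainder $O(s^{-6}z)$.

Finally, $\psi$ is exponentially small for $\alpha>\pi/4$, so $\mathcal N=O(s^{-8})$ in Eq. (A6). Both $D-D_1$ and $s^{-6}z$ are then $O(s^{-5}\sqrt z)$. This proves Eq. (17).

### 2. Moments

The direct and cross terms of $\psi_0^2$ have total weights in the ratio $1:e^{-\Omega}=1:\Omega$.

In a direct term, the distance $\ell$ from the contact point has density $2e^{-2\ell}$, and its direction is isotropic. Since $|\mathbf x_\pm|=\Omega/2$,

$$
\langle x^2\rangle_{\rm d}=\frac12+\frac{\Omega^2}4,\qquad
\langle x^4\rangle_{\rm d}=\frac32+\frac{5\Omega^2}{12}+\frac{\Omega^4}{16}.
$$

For the cross term, use prolate spheroidal coordinates defined by $|\mathbf x-\mathbf x_\pm|=\Omega(1+\tau\pm\tau')/2$, with $\tau>0$ and $|\tau'|<1$. The measure is proportional to $e^{-\Omega\tau}d\tau\,d\tau'$, and $x^2=\Omega^2(\tau^2+2\tau+\tau'^2)/4$. Hence

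$$
\langle x^2\rangle_{\rm c}=\frac12+\frac\Omega2+\frac{\Omega^2}{12},\qquad
\langle x^4\rangle_{\rm c}=\frac32+\frac{3\Omega}2+\frac{7\Omega^2}{12}+\frac{\Omega^3}{12}+\frac{\Omega^4}{80}.
$$

The averages $m_j=(\langle x^j\rangle_{\rm d}+\Omega\langle x^j\rangle_{\rm c})/(1+\Omega)$ are those of Eq. (15).

### 3. Reduction to a single channel

Insert a hard wall at $R=\beta_3/(4s^2)$. By Eq. (12), this changes each $\kappa_n$ by a factor $1+O(e^{-(8-2\pi)s})$. In the remaining region $z\le4s^2$, Eqs. (17) and (A5) give $a^2\le C(s^{-8}z^2+s^{-7}\sqrt z)$. Consequently,

$$
a^2\le Cs^{-5}\sqrt z,\qquad\frac{a^2}{4+z}\le Cs^{-7}\sqrt z . \tag{D5}
$$

For $u=h\Phi_z$, we have exactly

$$
Q_\kappa=\int dt\,\big\{\dot h^2+(z+D+a^2-s^2+V)h^2\big\}. \tag{D6}
$$

For a general function, write $u=h\Phi_z+v$ with $v\perp\Phi_z$. The potential term of Eq. (6) is diagonal in this decomposition, and its $v$ part is at least $(4+z)\|v\|^2$. The kinetic term obeys $\|\dot u\|^2\ge(\dot h-\langle\dot\Phi_z,v\rangle)^2$. Minimizing over $v$ at each $t$ gives

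$$
\big(\dot h-\langle\dot\Phi_z,v\rangle\big)^2+(4+z)\|v\|^2\ge\left(1-\frac{a^2}{4+z}\right)\dot h^2 .
$$

With $\omega=1-Cs^{-7}\sqrt z$, it follows that

$$
Q_\kappa\ge\int dt\,\big\{\omega\dot h^2+(z+D-s^2+V)h^2\big\}. \tag{D7}
$$

The substitution $\tilde h=\sqrt\omega\,h$ restores the kinetic term to its standard form. It replaces the potential by

$$
\frac{z+D-s^2+V}{\omega}+\frac{\partial_t^2\sqrt\omega}{\sqrt\omega}\ \ge\ z+D-s^2+V-Cs^{-5}\sqrt z .
$$

The maps $h\mapsto h\Phi_z$ and $u\mapsto\tilde h$ are linear, so the min–max principle applies to every level. Each $\kappa_n$ of the walled problem lies between the $n$th levels of the two radial problems with potentials

$$
\frac{-s^2-\frac14+z+D(z)\pm Cs^{-5}\sqrt z}{R^2}.
$$

Now use Eqs. (17) and (18), translate to $R'=R+d$, and put $z'=\beta_{\rm eff}/R'$. After enlarging $C$, the two comparison potentials can be taken to be

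$$
\frac{-s^2-\frac14+z'+\lambda s\sqrt{z'}}{R'^2},\qquad\lambda=\pm Cs^{-6}, \tag{D8}
$$

with a wall at $z'=4s^2+O(1)$.

### 4. Uniformity in the level index

We show that every level of Eq. (D8) satisfies

$$
\left|\frac{d\ln\kappa}{d\lambda}\right|\le6\qquad\text{for }|\lambda|\le\frac1{20}. \tag{D9}
$$

Drop the primes, and let $h(t)$ be an eigenfunction that vanishes at the wall $t_{\rm w}$. Define

$$
I=\int s\sqrt z\,h^2\,dt,\qquad J=\dot h(t_{\rm w})^2+\int zh^2\,dt,\qquad P=J+\frac I{40}.
$$

The function $\mathcal E=\dot h^2+(s^2-z-\lambda s\sqrt z-V)h^2$ vanishes at infinity and obeys

$$
\dot{\mathcal E}=\left(z+\tfrac12\lambda s\sqrt z-2V\right)h^2 .
$$

Integration gives $\mathcal E\le P$ everywhere, and $2\int Vh^2dt=J+\lambda I/2\le P$.

In the region $z\le s^2/4$, the bound on $\mathcal E$ implies $s^2h^2\le2P+2Vh^2$. Multiply this by $\sqrt z/s$, which is at most $\frac12$ and has unit integral over the region. The region then contributes at most $5P/2$ to $I$.

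In the region $z>s^2/4$ we have $s\sqrt z<2z$, so the contribution to $I$ is at most $2J$. Thus $I\le2J+5P/2$, which gives $I\le24J/5$. The Hellmann–Feynman theorem now yields

$$
\left|\frac{d\ln\kappa}{d\lambda}\right|=\frac{I}{2\int Vh^2dt}=\frac I{J+\lambda I/2}<6,
$$

which is Eq. (D9).

Setting $\lambda=0$ in Eq. (D8) therefore changes each level by a factor $1+O(s^{-6})$, uniformly in $n$. By Appendix B, removing the wall causes only a uniform, exponentially small relative change. What remains is Eq. (1) with $\beta=\beta_{\rm eff}$. This proves Eq. (13).
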